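\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\GA}{{\rm GA}}
\newcommand{\BA}{{\rm BA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\UA}{{\rm UA}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\id}{{\rm id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pri}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short proofs of the Edo--Lewis theorems\\ on co-tame automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edo and Lewis proved that, in characteristic zero and dimension $n\ge3$, any non-affine $3$-triangular automorphism and the affine group generate the tame group, and that for $n=3$ the number of triangular factors cannot be raised to four. We give short, self-contained proofs of both results, and of the theorem on translation degenerate automorphisms that underlies the first. One conjugation of the diagonal map $(2x_1,4x_2,\ldots,2^nx_n)$ replaces the classification of translation degenerate maps. Our $4$-triangular example is verified by looking at leading forms, and it works in every dimension $n\ge3$.
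\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic zero, let $n\ge3$, and let $\GA_n(\K)$ be the group of polynomial automorphisms of $\A^n_\K$. The affine and the triangular automorphisms generate the tame subgroup $\TA_n(\K)$. Following Edo \cite{E}, an automorphism $\phi$ is called {\em co-tame} if $\langle\Af_n(\K),\phi\rangle\supset\TA_n(\K)$. It is called {\em $m$-triangular} if $\phi=\alpha_0\tau_1\alpha_1\cdots\tau_m\alpha_m$ with affine $\alpha_i$ and triangular $\tau_i$.

Derksen showed that $(x_1,\ldots,x_{n-1},x_n+x_1^2)$ is co-tame (see \cite[Theorem 5.2.1]{vdE}). Bodnarchuk \cite{B02,B05} extended this to all non-affine $2$-triangular, parabolic and biparabolic maps. In the other direction, Edo and Lewis \cite{EL15} found a $6$-triangular automorphism of $\A^3$ that is neither affine nor co-tame. They closed the gap in \cite{EL19}. Yasuda has since constructed further co-tame maps \cite{Y1}, using the results of \cite{EL19}, and a wild automorphism of $\A^3$ that is not co-tame \cite{Y2}.

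The purpose of this note is to give simpler proofs of the three main theorems of \cite{EL19}.

\begin{theorem}\label{mt1}
For $n\ge3$, a $3$-triangular automorphism of $\A^n_\K$ is affine or co-tame.
\end{theorem}

\begin{theorem}\label{mt2}
Let $n\ge3$. All non-affine $m$-triangular automorphisms of $\A^n_\K$ are co-tame if and only if $m\le3$.
\end{theorem}

Edo and Lewis obtain Theorem \ref{mt2} for $n=3$. For $n\ge4$ it appears to be new, as does the consequence that $\Af_n(\K)$ is not a maximal subgroup of $\TA_n(\K)$.

As in \cite{EL19}, Theorem \ref{mt1} is reached by repeatedly conjugating a translation, and the difficult case is the one in which the conjugate is affine. The third theorem deals with that case.

\begin{theorem}\label{mt3}
Let $n\ge3$ and $\phi\in\GA_n(\K)$. If $\phi^{-1}\theta\phi$ is affine for some translation $\theta\ne\id$, then $\phi$ is affine or co-tame.
\end{theorem}

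In \cite{EL19} the hypothesis is imposed on all translations along a coordinate axis, and $\phi$ is then called {\em translation degenerate}. The proof there derives an explicit factorization of such maps and goes on to a case analysis. We need neither. The affine map $\phi^{-1}\theta\phi$ is unipotent, so in suitable coordinates a diagonal map conjugates it to its square. If $\phi$ is not co-tame, this forces $\phi$ to be weighted homogeneous, hence triangular, up to an affine factor. The passage to Theorem \ref{mt1} then uses only the nilpotency of strictly triangular matrices, in place of an induction on degree vectors and the biparabolic theorem. Finally, our example for Theorem \ref{mt2} avoids the Newton polytope estimates of \cite{EL15}, on which the example of \cite{EL19} depends.

Section \ref{sec:families} reproves the two results of Derksen and Bodnarchuk that we use, and derives Theorem \ref{mt1} from Theorem \ref{mt3}. Section \ref{sec:td} proves Theorem \ref{mt3}, and section \ref{sec:four} contains the example. No result on co-tameness is assumed.

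\subsection{Polynomial Automorphisms}

We keep the conventions of \cite{EL19}. Put $\K^{[n]}=\K[x_1,\ldots,x_n]$. Automorphisms are written as $n$-tuples and composed as maps of $\A^n$. For $\phi=(f_1,\ldots,f_n)$ and $P\in\K^{[n]}$ we put $(P)\phi=P(f_1,\ldots,f_n)$, so that $(P)(\phi\psi)=((P)\phi)\psi$. Degree means total degree, and the {\em leading form} of a nonzero polynomial is its homogeneous part of highest degree.

\begin{itemize}
\item $\Af_n(\K)$ is the group of automorphisms of degree one. The translations form a normal subgroup of it, and $\theta_{r,c}$ is the translation that adds $c\in\K$ to $x_r$.
\item $\BA_n(\K)$ is the group of triangular automorphisms, whose $i$-th component has the form $a_ix_i+P_i$ with $a_i\in\K^*$ and $P_i\in\K^{[i-1]}$.
\item $\UA_n(\K)$ is the normal subgroup of $\BA_n(\K)$ defined by $a_1=\cdots=a_n=1$. It contains the translations.
\item For $P\in\K^{[n-1]}$, we put $e_P=(x_1,\ldots,x_{n-1},x_n+P)$. These maps and $\Af_n(\K)$ generate $\TA_n(\K)$.
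\item The maps $\alpha\phi\alpha'$ with $\alpha,\alpha'\in\Af_n(\K)$ are said to be {\em affinely equivalent} to $\phi$.
\end{itemize}

\subsection{Weakly Parabolic Automorphisms}

An automorphism is {\em parabolic} if it has the form $\phi=(P_1,\ldots,P_{n-1},ax_n+P_n)$ with $a\in\K^*$ and $P_i\in\K^{[n-1]}$. Such a map satisfies $\phi^{-1}\theta_{n,a}\phi=\theta_{n,1}$. We use a coordinate-free version of this property.

\begin{definition}
An automorphism $\phi$ is {\em weakly parabolic} if $\phi^{-1}\theta\phi$ is a translation for some translation $\theta\ne\id$.
\end{definition}

This class contains the parabolic maps, and thus the triangular ones. It is stable under inversion and under affine equivalence.

\begin{lemma}\label{lem:para}
A weakly parabolic automorphism $\phi$ is affinely equivalent to one of the form $(P_1,\ldots,P_{n-1},x_n+P_n)$ with $P_1,\ldots,P_n\in\K^{[n-1]}$.
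\end{lemma}

\begin{proof}
Every nontrivial translation is conjugate to $\theta_{n,1}$ by a linear map. After multiplying $\phi$ by a linear map on each side, we may therefore assume that $\phi$ commutes with $\theta_{n,1}$. Write $\phi=(P_1,\ldots,P_{n-1},x_n+P_n)$ with $P_i\in\K^{[n]}$. Each $P_i$ is then invariant under $x_n\mapsto x_n+1$, so in characteristic zero it does not involve $x_n$.
\end{proof}

\section{Classes of co-tame automorphisms}\label{sec:families}

\begin{definition}
A subgroup $G$ of $\GA_n(\K)$ is {\em small} if it contains $\Af_n(\K)$ but does not contain $\TA_n(\K)$.
\end{definition}

If $\phi$ is not co-tame, then $\langle\Af_n(\K),\phi\rangle$ is small. So, to prove that $\phi$ is affine or co-tame, we assume that it lies in a small subgroup and show that it is affine.

\subsection{Known results}

\begin{theorem}[Derksen, Bodnarchuk]\label{thm:elementary}
If $e_P$ lies in a small subgroup $G$, then $\deg P\le1$.
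\end{theorem}

\begin{proof}
Let $V=\{P\in\K^{[n-1]}\mid e_P\in G\}$. We have $e_Pe_Q=e_{P+Q}$, and rescaling $x_n$ conjugates $e_P$ to $e_{cP}$ for any $c\in\K^*$. Thus $V$ is a vector space, and it contains all polynomials of degree at most one. If $\psi=(f_1,\ldots,f_{n-1},x_n)\in G$ with $f_i\in\K^{[n-1]}$, then $\psi^{-1}e_P\psi=e_{(P)\psi}$, so $V$ is stable under $\psi$. In particular, $V$ is stable under affine changes of $x_1,\ldots,x_{n-1}$.

Suppose that some $P\in V$ has degree at least two. If $x_j$ occurs in its leading form, then $(P)\theta_{j,1}-P\in V$ has degree $\deg P-1$. Hence $V$ contains a polynomial of degree two, and so a nonzero quadratic form $Q$. After a linear change, $Q=\sum a_ix_i^2$ with $a_1\ne0$. Then $Q(2x_1,x_2,\ldots)-Q=3a_1x_1^2$, so $V$ contains $x_1^2$. It therefore also contains $x_1x_2=\frac12((x_1+x_2)^2-x_1^2-x_2^2)$; here we use $n\ge3$.

If $x_1^k\in V$, then permuting variables shows that $\psi=(x_1,x_2+x_1^k,x_3,\ldots,x_n)$ lies in $G$, whence $x_1^{k+1}=(x_1x_2)\psi-x_1x_2\in V$. So $V$ contains all powers of $x_1$, and then all powers of all linear forms. These span $\K^{[n-1]}$ in characteristic zero. Thus $G\supset\TA_n(\K)$, a contradiction.
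\end{proof}

The next argument is essentially the one in \cite[\S2.1]{EL19}.

\begin{theorem}[Bodnarchuk]\label{thm:parabolic}
A weakly parabolic element $\phi$ of a small subgroup $G$ is affine.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:para}, we may assume $\phi=(P_1,\ldots,P_{n-1},x_n+P_n)$ with $P_i\in\K^{[n-1]}$. For $i<n$ we have $e_{P_i}=\phi^{-1}e_{x_i}\phi\in G$, so $\deg P_i\le1$ by Theorem \ref{thm:elementary}. Hence $\alpha=\phi e_{-P_n}=(P_1,\ldots,P_{n-1},x_n)$ is affine. Now $e_{P_n}=\alpha^{-1}\phi\in G$, so $\deg P_n\le1$ as well.
\end{proof}

\subsection{Non-affine 3-triangular maps are co-tame}

A $3$-triangular map can be bracketed as $(\alpha_0\tau_1\alpha_1)\,\tau_2\,(\alpha_2\tau_3\alpha_3)$, where the two outer factors are weakly parabolic. Theorem \ref{mt1} is therefore a special case of the following statement.

\begin{theorem}\label{thm:3tri}
If $\psi_1,\psi_2$ are weakly parabolic and $\tau\in\BA_n(\K)$, then $\psi_1\tau\psi_2$ is affine or co-tame.
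\end{theorem}

Besides Theorem \ref{mt3}, the proof needs one lemma, a form of the standard fact that $\UA_n(\K)$ is locally nilpotent.

\begin{lemma}\label{lem:nil}
Let $t,h_0\in\UA_n(\K)$ and define $h_{k+1}=h_k^{-1}th_k$. Then $h_k=t$ for large $k$.
\end{lemma}

\begin{proof}
Choose an integer $D$ greater than the degrees of all components of $t$ and $h_0$, and give $x_i$ the weight $D^{i-1}$. Both maps send each variable, and hence each monomial, to itself plus terms of smaller weight. Let $W$ be the finite-dimensional space spanned by the monomials of weight at most $D^{n-1}$, ordered by weight. The group $\langle t,h_0\rangle$ acts on $W$ by unitriangular matrices, and it acts faithfully because $x_1,\ldots,x_n\in W$.

Identify its elements with these matrices, and let $J$ be the nilpotent ideal of strictly triangular matrices in the algebra of triangular ones. We have $t-1\in J$ and $h_0-t\in J$. The identity
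$$h_{k+1}-t=h_k^{-1}\big((t-1)(h_k-t)-(h_k-t)(t-1)\big)$$
gives $h_k-t\in J^{k+1}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3tri}]
Suppose that $\phi=\psi_1\tau\psi_2$ lies in a small subgroup $G$. Choose nontrivial translations $\theta',\theta$ such that $s=\psi_1^{-1}\theta'\psi_1$ and $t=\psi_2\theta\psi_2^{-1}$ are translations. Define elements of $G$ by
$$g_0=\phi^{-1}\theta'\phi,\qquad g_{k+1}=g_k^{-1}\theta g_k.$$
Their conjugates $h_k=\psi_2g_k\psi_2^{-1}$ satisfy $h_0=\tau^{-1}s\tau\in\UA_n(\K)$ and $h_{k+1}=h_k^{-1}th_k$. By Lemma \ref{lem:nil}, some $g_k$ equals $\theta$ and so is affine. No element of $G$ is co-tame, so Theorem \ref{mt3} shows in turn that $g_{k-1},\ldots,g_0$ and $\phi$ are affine.
\end{proof}

\section{Translation degenerate maps}\label{sec:td}

We now deduce Theorem \ref{mt3} from Theorem \ref{thm:parabolic}. An affine map with diagonal entries $a,a^2,\ldots,a^n$ already occurs in the last subcase of the proof in \cite[\S3]{EL19}. The new point is that, in well-chosen affine coordinates, the diagonal map alone handles all cases. The final step is the resonance argument familiar from Poincar\'e--Dulac normal forms.

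\begin{lemma}\label{lem:square}
Let $\lambda=(2x_1,4x_2,\ldots,2^nx_n)$, and let $L\subset\K^{[n]}$ be the space of polynomials of degree at most one. If $u\in\Af_n(\K)$ acts unipotently on $L$, then some conjugate $v=\eta u\eta^{-1}$ with $\eta\in\Af_n(\K)$ satisfies $\lambda v\lambda^{-1}=v^2$.
\end{lemma}

\begin{proof}
On $L$, write $u=\exp N$ with $N$ nilpotent. Since $u$ fixes constants, $(1)N=0$. We claim that $N$ has a Jordan basis containing $1$. Start with any Jordan basis, made up of chains $c_{j,0},c_{j,1},\ldots$ with $(c_{j,0})N=0$ and $(c_{j,i})N=c_{j,i-1}$. Write $1=\sum_{j\in I}a_jc_{j,0}$ with all $a_j\ne0$. Take a shortest chain among those indexed by $I$ and, for each $i$, replace its $i$-th vector by $\sum_{j\in I}a_jc_{j,i}$. The result is again a Jordan basis, which proves the claim.

Listing the new chain first, we get a basis $y_0=1,y_1,\ldots,y_n$ of $L$ with $(y_i)N\in\{0,y_{i-1}\}$ for $i\ge1$. Put $\eta=(y_1,\ldots,y_n)\in\Af_n(\K)$ and $x_0=1$. Then $N'=\eta N\eta^{-1}$ satisfies $(x_0)N'=0$ and $(x_i)N'\in\{0,x_{i-1}\}$ for $i\ge1$. Since $(x_i)\lambda=2^ix_i$ for $0\le i\le n$, we have $\lambda N'\lambda^{-1}=2N'$. Exponentiating, we see that $\lambda v\lambda^{-1}$ and $v^2$ agree on $L$, so they are equal.
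\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Suppose that $\phi$ lies in a small subgroup $G$ and that $u=\phi^{-1}\theta\phi$ is affine. The operator $\theta-1$ lowers degrees, so it is locally nilpotent on $\K^{[n]}$. The same then holds for its conjugate $u-1$, and so $u$ acts unipotently on $L$. Replacing $\phi$ by $\phi\eta^{-1}$, with $\eta$ as in Lemma \ref{lem:square}, we may assume that $\lambda u\lambda^{-1}=u^2$.

The element $\mu=\phi\lambda\phi^{-1}$ of $G$ now satisfies $\mu\theta\mu^{-1}=\theta^2$. It is thus weakly parabolic, and affine by Theorem \ref{thm:parabolic}.

Let $\alpha$ be the affine part of $\phi$, obtained by deleting all terms of degree at least two. It is invertible, because the Jacobian matrix of $\phi$ at the origin is. As $\mu$ is affine and $\lambda$ is linear, taking affine parts in $\mu\phi=\phi\lambda$ gives $\mu\alpha=\alpha\lambda$. Hence $\psi=\alpha^{-1}\phi\in G$ commutes with $\lambda$, and its affine part is the identity.

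Since $2$ is not a root of unity, commuting with $\lambda$ means that each monomial $x_1^{k_1}\cdots x_n^{k_n}$ of $(x_i)\psi$ satisfies $k_1+2k_2+\cdots+nk_n=i$. If such a monomial has degree at least two, it involves only $x_1,\ldots,x_{i-1}$. So $\psi$ is triangular. By Theorem \ref{thm:parabolic} again, $\psi$ is affine, and so is $\phi$.
\end{proof}

\section{A 4-triangular counterexample in every dimension}\label{sec:four}

For $2\le i\le n$ let $p_i(T)=T^{4i}+T^{4i-2}+T^{4i-3}$, and put
$$F=x_1+p_2(x_2)+\cdots+p_n(x_n),\qquad M=16n^2+1.$$
Let $\pi$ be the linear map exchanging $x_1$ and $x_n$, and define
$$\varepsilon=(F,x_2,\ldots,x_n),\qquad
\tau=(x_1,\ x_2+x_1^{M},\ x_3+x_1^{M^2},\ \ldots,\ x_n+x_1^{M^{n-1}}).$$
Put $\sigma=\varepsilon^{-1}\tau$. Since $\tau$ and $\pi\varepsilon\pi$ are triangular, the involution
$$\omega=\sigma\pi\sigma^{-1}=\varepsilon^{-1}\tau\,\pi\,\tau^{-1}\varepsilon$$
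is $4$-triangular.

\begin{theorem}\label{thm:example}
The automorphism $\omega$ is neither affine nor co-tame.
\end{theorem}

An $m$-triangular map is also $(m+1)$-triangular, so Theorems \ref{mt1} and \ref{thm:example} together give Theorem \ref{mt2}.

The plan of conjugating a transposition and following degrees along reduced words is taken from \cite{EL15}. The simplification comes from the choice of $\sigma$. The polynomial $F$ has almost no affine symmetries. The map $\tau$ is the Kronecker-type substitution used in Nagata's proof of Noether normalization, and it prevents leading forms from cancelling.

\begin{lemma}\label{lem:rigid}
If $\alpha\in\Af_n(\K)$ and $(F)\alpha\in\K[F]$, then $\alpha=\theta_{1,b}$ for some $b\in\K$.
\end{lemma}

\begin{proof}
Since $\alpha$ preserves degrees, $(F)\alpha=aF+b$ with $a\in\K^*$ and $b\in\K$. Writing $\alpha=(\ell_1,\ldots,\ell_n)$, this reads
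$$\sum_{j=2}^n\big(p_j(\ell_j)-ap_j(x_j)\big)=ax_1+b-\ell_1.$$
Let $2\le i\le n$, and suppose that the summands with $j>i$ vanish. Those with $j<i$ have degree at most $4i-4$, and so does the right side. Hence $p_i(\ell_i)$ and $ap_i(x_i)$ agree in all degrees above $4i-4$. Degree $4i$ gives $\ell_i=cx_i+c'$ with $c\in\K^*$ and $c'\in\K$. Degree $4i-1$ gives $c'=0$. The next two degrees give $c^{4i-2}=a=c^{4i-3}$, so $c=a=1$. Thus $\ell_i=x_i$, and the $i$-th summand vanishes too. By descending induction this holds for all $i\ge2$, and then $\ell_1=x_1+b$.
\end{proof}

Let $\mathcal S$ be the set of automorphisms $(f_1,\ldots,f_n)$ such that, for some $d\ge2$, the leading form of $f_1$ lies in $\K^*x_1^d$ and $\deg f_i<d$ for all $i\ge2$. It contains no affine map. As in the classical degree computation for H\'enon maps, $\mathcal S$ is closed under composition. Indeed, let $f,g\in\mathcal S$ have degrees $d,d'$. The first component of $fg$ is a nonzero scalar multiple of $g_1^d$ plus terms of degree at most $(d-1)d'$, and the other components have degree at most $(d-1)d'$.

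\begin{lemma}\label{lem:S}
If $\alpha\in\Af_n(\K)\pri\{\id\}$ and $\gamma=\sigma^{-1}\alpha\sigma$, then $\pi\gamma\in\mathcal S$.
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon\alpha\varepsilon^{-1}=(\delta_1,\ldots,\delta_n)$, and note that $\deg\delta_i\le(4n)^2<M$. The components of $\gamma=\tau^{-1}\delta\tau$ are
\begin{equation}\label{eq:gamma}
\gamma_1=(\delta_1)\tau,\qquad \gamma_i=(\delta_i)\tau-\gamma_1^{M^{i-1}}\quad(2\le i\le n).
\end{equation}
We must show that the leading form of $\gamma_n$ is a scalar multiple of a power of $x_1$, and that $\deg\gamma_i<\deg\gamma_n$ for $i<n$.

\medskip
\noindent{\bf Case 1:} $\delta_1\in\K[x_1]$. Then $(F)\alpha=(\delta_1)\varepsilon\in\K[F]$, so Lemma \ref{lem:rigid} gives $\alpha=\theta_{1,b}$, with $b\ne0$. This translation commutes with $\varepsilon$, so $\delta=\theta_{1,b}$. Thus $\gamma_1=x_1+b$, and for $i\ge2$ the polynomial
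$$\gamma_i=x_i+x_1^{M^{i-1}}-(x_1+b)^{M^{i-1}}$$
has leading form $-bM^{i-1}x_1^{M^{i-1}-1}$. Both assertions follow.

\medskip
\noindent{\bf Case 2:} $\delta_1\notin\K[x_1]$. The leading form of $(x_1^{k_1}\cdots x_n^{k_n})\tau$ is
$$x_1^{k_1+k_2M+\cdots+k_nM^{n-1}}.$$
For monomials of degree less than $M$, these exponents are less than $M^n$, and they are pairwise distinct by uniqueness of expansions in base $M$. Hence each $(\delta_i)\tau$ has its leading form in $\K^*x_1^{w_i}$ for some $w_i<M^n$. Moreover $w_1\ge M$, because $\delta_1$ involves a variable other than $x_1$. So $d=w_1M^{n-1}\ge M^n$ exceeds every $w_i$, and it exceeds $w_1M^{i-1}$ for $i<n$. By \eqref{eq:gamma}, the leading form of $\gamma_n$ lies in $\K^*x_1^d$, and the other components have degree less than $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
If $\omega$ were affine, Lemma \ref{lem:S} with $\alpha=\omega$ would give $\id=\pi\pi\in\mathcal S$, which is false.

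Let $H=\sigma^{-1}\Af_n(\K)\sigma$. Every element of $\langle H,\pi\rangle$ other than $\id$ and $\pi$ can be written as
$$\pi^a(\pi h_1)(\pi h_2)\cdots(\pi h_r)\pi^b$$
with $r\ge1$, $h_j\in H\pri\{\id\}$ and $a,b\in\{0,1\}$. By Lemma \ref{lem:S}, the product $(\pi h_1)\cdots(\pi h_r)$ lies in $\mathcal S$, so such an element is not affine. In particular $\theta_{1,1}\notin\langle H,\pi\rangle$. Conjugating back, the tame automorphism $\sigma\theta_{1,1}\sigma^{-1}$ does not lie in $\sigma\langle H,\pi\rangle\sigma^{-1}=\langle\Af_n(\K),\omega\rangle$. Hence $\omega$ is not co-tame.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B02} Yu.~Bodnarchuk, {\it Generating properties of triangular and bitriangular birational automorphisms of affine space}, Dopov. NAN Ukrainy (2002), no.~11.

\bibitem{B05} Yu.~Bodnarchuk, {\it On generators of the tame invertible polynomial maps group}, Internat. J. Algebra Comput. {\bf 15} (2005).

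\bibitem{E} E.~Edo, {\it Coordinates of $R[x,y]$: constructions and classifications}, Comm. Algebra {\bf 41} (2013); arXiv:1206.5876.

\bibitem{EL15} E.~Edo and D.~Lewis, {\it The affine automorphism group of $\A^3$ is not a maximal subgroup of the tame automorphism group}, Michigan Math. J. {\bf 64} (2015), 555--568.

\bibitem{EL19} E.~Edo and D.~Lewis, {\it Co-tame polynomial automorphisms}, Internat. J. Algebra Comput. {\bf 29} (2019); arXiv:1705.01120. Section numbers refer to the arXiv text.

\bibitem{vdE} A.~van den Essen, {\it Polynomial Automorphisms and the Jacobian Conjecture}, Progress in Mathematics {\bf 190}, Birkh\"auser, 2000.

\bibitem{Y1} S.~Yasuda, {\it A new co-tame automorphism of the polynomial ring}, arXiv:2007.03429.

\bibitem{Y2} S.~Yasuda, {\it A non-tame and non-co-tame automorphism of the polynomial ring}, arXiv:2011.06311.

\end{thebibliography}

\end{document}
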